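\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{\bf Edge-graceful labeling of large trees and of graphs with a large matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $n$ vertices and $q$ edges is edge-graceful if its edges can be labeled bijectively with $1,\ldots,q$ so that the sums of the labels at the vertices are distinct modulo $n$. Such a graph must satisfy Lo's condition $q(q+1)\equiv n(n-1)/2\pmod n$. Lee conjectured that every tree of odd order is edge-graceful and, more generally, that Lo's condition is sufficient for connected graphs. We prove the first conjecture for all sufficiently large trees. We prove the second for all sufficiently large connected graphs with a matching of linear size, and in particular for all sufficiently large connected regular graphs. The proofs arrange the labels in groups whose contributions to the vertex sums cancel.
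\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have neither loops nor multiple edges. We write $[p,q]$ for the set of integers $i$ with $p\le i\le q$. Let $G$ be a graph with $n$ vertices and $q$ edges. When the edges of $G$ carry labels, the \emph{sum} at a vertex is the total of the labels of its incident edges. A bijection from $E(G)$ to $[1,q]$ is \emph{edge-graceful} if the $n$ sums are distinct modulo $n$, and $G$ is \emph{edge-graceful} if it has such a labeling. This is a tight modular version of antimagic labeling: every residue has to occur as a sum exactly once.

The notion is due to Lo~\cite{Lo}, who observed in 1985 that adding all the sums gives the necessary condition
\begin{equation}\label{lo}
q(q+1)\equiv \frac{n(n-1)}{2}\pmod n .
\end{equation}
A tree satisfies \eqref{lo} exactly when its order is odd. The two main problems on the subject were posed by Lee.

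\begin{conjecture}[\cite{Lee}]\label{c1}
Every tree of odd order is edge-graceful.
\end{conjecture}

\begin{conjecture}[see \cite{Gallian}]\label{c2}
Every connected graph satisfying \eqref{lo} is edge-graceful.
\end{conjecture}

Conjecture~\ref{c1} dates from 1989. It was verified for several families of spiders by Small~\cite{Small}, by Cabaniss, Low, and Mitchem~\cite{CLM}, and by Keene and Simoson~\cite{KS}. The zero-sum partitions of Kaplan, Lev, and Roditty~\cite{KLR} give it for trees with at most one vertex of degree two. In 2026, Meng~\cite{Meng} extended this to trees with at most two vertices of degree two, which is the strongest general result we know. Conjecture~\ref{c2} has been verified for various special families, including some regular graphs~\cite{CLM}; these are listed in Gallian's survey~\cite{Gallian}. We prove the following two theorems, neither of which restricts the degrees.

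\begin{theorem}\label{th1}
For every $\varepsilon>0$ there is $n_0$ such that a connected graph with $n\ge n_0$ vertices and a matching of size at least $\varepsilon n$ is edge-graceful if and only if it satisfies \eqref{lo}.
\end{theorem}

\begin{theorem}\label{th2}
Every sufficiently large tree of odd order is edge-graceful.
\end{theorem}

By Vizing's theorem, a regular graph of positive degree has a matching of size at least $n/4$. So Theorem~\ref{th1} settles Conjecture~\ref{c2} for large regular graphs. Theorem~\ref{th2} settles it for large unicyclic graphs as well, since an edge of the cycle can be given the label $n$. We have not computed the thresholds. Small trees remain open, as does Conjecture~\ref{c2} for general graphs with matching number $o(n)$.

Our starting point is the method that Shan~\cite{Shan} used for antimagic orientations, which builds on~\cite{KLR}. There each vertex of a suitable set keeps one reserved edge, which is labeled last. Its other edges form groups whose totals vanish modulo a fixed number, so the reserved edges alone decide the residues of the sums. For trees in which almost all vertices are leaves, we use such groups directly and add explicit patterns for the vertices of degree two. For Theorem~\ref{th1}, we reserve one edge at each vertex of an independent set, and we let the reserved edges meet in pairs whose totals stay constant. Their labels can then be changed without affecting any sum outside that set.

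We turn this freedom into an absorber by means of Montgomery's robustly matchable graphs~\cite{Mont}. The use of this technique for exact problems in groups, with pairs $\{a,-a\}$ to preserve the total, follows M\"uyesser and Pokrovskiy~\cite{MP}, who also studied the vertex-labeling counterpart of our problem~\cite{MP2}. Opposite labels have long been used for edge-graceful graphs; see~\cite{MS}.

Section 2 collects the tools. Theorem~\ref{th1} is proved in Section 3, and Theorem~\ref{th2} in Section 4.

\section{Notation and Preliminary Lemmas}

From now on, labels, sums and the values of variables lie in $\Zn$, and $n$ is sufficiently large. All $O(\cdot)$ and $o(\cdot)$ terms are uniform once the constants of the statement at hand are fixed. Two residues or two affine expressions $x,y$ are \emph{similar} if $x=\pm y$, and \emph{dissimilar} otherwise. A set $S\subseteq\Zn$ is \emph{symmetric} if $S=-S$.

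We quote two results. The first is a special case of a theorem of Ehard, Glock, and Joos.

\begin{theorem}[{\cite[Theorem 1.3]{EGJ}}]\label{egj}
Fix $\delta\in(0,1)$ and $r\ge2$, and let $\Delta\to\infty$. Let $H$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\delta}$, and $\Delta^{1+\delta}\le e(H)\le\Delta^2$. Consider at most $\Delta^2$ nonnegative weight functions $\omega$ on the unordered pairs of edges, all vanishing on intersecting pairs. Suppose that each total weight $\omega(H)$ is at least $\Delta^{1+\delta}$ times the weight of the pairs containing any one edge, and at least $\Delta^{2+\delta}$ times the weight of any one pair. Then $H$ has a matching with $(1+o(1))e(H)/\Delta$ edges whose pairs have total weight $(1+o(1))\omega(H)/\Delta^2$ for each $\omega$.
\end{theorem}

\begin{lemma}[\cite{Mont}]\label{template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $100$ with classes $J$ and $Y\cup Y'$, where $Y\cap Y'=\emptyset$, $|J|=3m$ and $|Y|=|Y'|=2m$, that has a perfect matching between $J$ and $Y\cup Y''$ for every $m$-subset $Y''$ of $Y'$.
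\end{lemma}

A \emph{form} is an expression $c_0+c_1t_1+\cdots+c_dt_d$ with $c_0\in\Zn$ and coefficients $c_1,\ldots,c_d\in[-2,2]$, at least one of which is $\pm1$. Under a uniformly random assignment of the variables, a form is uniformly distributed, and two dissimilar forms take similar values with probability $O(1/n)$.

\begin{lemma}\label{typical}
Fix $K$, and let $\rho_A,\rho_B,\rho_X,\rho_Z\ge1/K$ have sum $1$. Then $\Zn$ has a partition into symmetric sets $A,B,X,Z$, with every solution of $2z=0$ in $A$, such that the following hold for any $k\le 2K$ forms $\phi_1,\ldots,\phi_k$ in at most $2K$ variables.
\begin{enumerate}[(a)]
\item If the forms are pairwise dissimilar and $C_1,\ldots,C_k\in\{A,B,X,Z\}$, then a random assignment gives $\phi_i\in C_i$ for all $i$ with probability $\prod_i\rho_{C_i}+o(1)$.
\item If $|U|\le\rho_X^k n/(2k)$, then some assignment puts all the values in $X\setminus U$, gives different forms different values, and gives dissimilar forms dissimilar values.
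\end{enumerate}
\end{lemma}

\begin{proof}
Put each pair $\{z,-z\}$ with $2z\ne0$ into a class independently, with the given probabilities. The proportion of assignments counted in (a) has expectation $\prod_i\rho_{C_i}+O(1/n)$, and moving one pair changes it by at most $2k/n$. By the bounded differences inequality, it deviates from its expectation by more than $n^{-1/3}$ with probability $\exp(-\Omega(n^{1/3}))$. There are $O(n^{2K})$ lists of forms, so some partition satisfies (a).

For (b), apply (a) to one form from each similarity class. A random assignment is then as required with probability at least $\rho_X^k-k|U|/n-o(1)>0$.
\end{proof}

Fix such a partition, and put $\Omega_1=\Omega_2=A$, $\Omega_3=B$ and $\Omega_4=\Zn$. A \emph{piece} is a list of at most $K$ pairwise dissimilar forms in at most $K$ variables, with all coefficients in $\{0,\pm1\}$, in which each form has a \emph{type} $i\in[1,4]$. Different pieces have disjoint sets of variables. A residue $c$ is an \emph{offset} of a piece if the sum or the difference of two of its forms is the constant $c$ or $-c$.

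A \emph{placement} of a piece is an assignment under which each form of type $i$ has its value in $\Omega_i$, and the values of the forms are nonzero and pairwise dissimilar. Placements of two pieces \emph{clash} if they give the same value to two forms of the same type. For each piece $P$, let $\mathbf v_P$ be a uniformly random placement, chosen independently.

A \emph{test} is a nonnegative function $\omega=O(1)$ on unordered pairs of placements of distinct pieces that vanishes on clashing pairs and satisfies $\sum_{Q\ne P}\mathbb E\,\omega(u,\mathbf v_Q)=O(1)$ for every placement $u$ of every piece $P$. Its \emph{mean} is $\sum_{\{P,Q\}}\mathbb E\,\omega(\mathbf v_P,\mathbf v_Q)$.

\begin{lemma}\label{packing}
Consider at most $n$ pieces and at most $n^5$ tests. Suppose that there are at most $|\Omega_i|$ forms of type $i$ for each $i$, and that every residue is an offset of $O(\sqrt n)$ pieces. Then all but $o(n)$ of the pieces can be given pairwise nonclashing placements so that the total of each test over the chosen pairs is at least its mean minus $o(n)$.
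\end{lemma}

\begin{proof}
Put $\rho_1=\rho_2=\rho_A$, $\rho_3=\rho_B$ and $\rho_4=1$. For a piece $P$, let $\pi_P$ be the product of these numbers over its forms. By Lemma~\ref{typical}(a), a proportion $\pi_P+o(1)$ of the assignments of $P$ are placements. Hence the probability of an event for $\mathbf v_P$ is at most a constant times its probability for a random assignment.

Fix a type $i$, and let $N$ be the number of forms of that type. For $z\in\Omega_i$, let $D_i(z)$ be the expected number of them that take the value $z$ under the random placements. Then $D_i(z)=O(1)$, $\sum_zD_i(z)=N$, and
\[
\sum_zD_i(z)^2=\sum_{(P,\phi),(Q,\psi)}\Pr\big(\phi(\mathbf v_P)=\psi(\mathbf v'_Q)\big).
\]
Here $\phi\in P$ and $\psi\in Q$ have type $i$, and $\mathbf v'_Q$ is an independent copy of $\mathbf v_Q$. Each term is $O(1/n)$, and only $O(n^{3/2})$ terms have $P=Q$ or have an offset common to $P$ and $Q$.

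For any other term, use the equation $\phi=\psi$ to eliminate a variable of $Q$. The forms of $P$ and $Q$ remain forms, and the only two that become similar are $\phi$ and $\psi$. Indeed, suppose that $\phi'\in P\setminus\{\phi\}$ and $\psi'\in Q\setminus\{\psi\}$ become similar. Then $\phi'\pm\psi'=\lambda(\phi-\psi)$ for some $\lambda$. The coefficients force $\lambda=\pm1$, and the constant $\phi'-\lambda\phi$ is a common offset. By Lemma~\ref{typical}(a), the term is therefore at most
\[
\frac1n\cdot\frac{\pi_P\pi_Q/\rho_i+o(1)}{\pi_P\pi_Q+o(1)}=\frac{1+o(1)}{|\Omega_i|}.
\]
It follows that $\sum_z(D_i(z)-N/|\Omega_i|)^2=o(n)$. Since $N\le|\Omega_i|$, there is a positive $\theta=o(1)$ such that only $o(n)$ pairs $(i,z)$ have $D_i(z)>1+\theta$. Call these pairs \emph{heavy}.

Let $\Delta=n^{K+1}$. We define a hypergraph whose vertices include the pieces and the pairs $(i,z)$ with $z\in\Omega_i$. Suppose that $P$ has $N_P$ placements. For each of them, take $\lfloor\Delta/N_P\rfloor$ copies of the set consisting of $P$ and the pairs (type, value) of its forms. Enlarge each copy to an edge of size $K+2$ with new vertices of its own. Each piece has degree between $(1-1/n)\Delta$ and $\Delta$, and $(i,z)$ has degree at most $D_i(z)\Delta$.

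The codegree of a piece and a pair is $O(\Delta/n)$. Two forms of one piece take given values $z,z'$ with probability $O(n^{-2})$, unless their sum or difference is constant. In that case the probability is $O(1/n)$, and it is zero unless $z+z'$ or $z-z'$ is an offset of the piece. So all codegrees are $O(\Delta/\sqrt n)$.

Each test defines a weight function on pairs of edges. Its total weight is $(1-o(1))\Delta^2$ times the mean, the mean is $O(n)$, and the pairs containing a given edge have weight $O(\Delta)$. Delete the $o(n\Delta)$ edges that contain a heavy pair. This lowers each total weight by $o(n\Delta^2)$. A test whose remaining weight is below $n^{2/3}\Delta^2$ has mean $o(n)$ and can be ignored. If fewer than $n^{2/3}\Delta$ edges remain, then there are $o(n)$ pieces and there is nothing to prove. Otherwise Theorem~\ref{egj} applies with degree bound $(1+\theta)\Delta$ and $\delta=1/(3K+3)$, and its matching gives the placements.
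\end{proof}

The next lemma will supply the hypothesis on offsets.

\begin{lemma}\label{spread}
Consider $O(n)$ nonconstant affine expressions with bounded integer coefficients, each variable occurring in $O(1)$ of them. Let the variables receive values one at a time. At each step one can forbid $O(\sqrt n)$ values so that the following holds. If a forbidden value is chosen at $g$ steps, then each residue is the value of $O(\sqrt n+g)$ expressions, and if $g=0$, then no expression has value $0$.
\end{lemma}

\begin{proof}
Each step determines $O(1)$ expressions. Forbid the values that would make one of them equal to $0$, or to a residue already taken by at least $\sqrt n$ expressions. There are $O(\sqrt n)$ such residues.
\end{proof}

A \emph{cherry} in a tree is a path $uhu'$ whose \emph{ends} $u,u'$ are not leaves of the tree. The vertex $h$ is its \emph{center}. The edges of cherries will be our reserved edges.

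\begin{lemma}\label{cherries}
A tree with $k\ge3$ nonleaf vertices has at least $k/12$ cherries whose ends are all distinct and form an independent set.
\end{lemma}

\begin{proof}
In the subtree induced by the nonleaf vertices, take a maximal family of disjoint pairs of vertices at distance two. Let $M$ be their union, and let $R$ be the rest of the subtree. No vertex has two neighbors in $R$. Thus each component of $R$ has at most two vertices, and different components have different neighbors in $M$. Hence $|R|\le2|M|$, and there are at least $k/6$ pairs. At least half of them lie in the same class of the bipartition.
\end{proof}

We describe a labeled cherry $uhu'$ by a \emph{quadruple} $(x,x';s,s')$, where $x,x'$ are the labels of $uh,u'h$, and $s,s'$ are the sums at $u,u'$. The entries $x,x'$ are on the \emph{label side}, and $s,s'$ are on the \emph{sum side}. The \emph{invariants} of the quadruple are
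\[
x+x',\qquad s-x,\qquad s'-x'.
\]
They do not change when the quadruple is replaced by $(x+\delta,x'-\delta;s+\delta,s'-\delta)$.

A \emph{triangle} is given by six ordered pairs, called \emph{links}: the links $(x_i,x_i')$ on the label side and the links $(s_i,s_i')$ on the sum side, for $i\in\mathbb Z_3$. It consists of the three quadruples
\[
(x_i,\,x'_{i+1};\,s_i,\,s'_{i-1}),\qquad i\in\mathbb Z_3 .
\]
To \emph{shift} a triangle by $\delta$ is to replace each link $(p,p')$ by $(p+\delta,p'-\delta)$. This preserves its nine invariants. Each invariant combines entries from two different links, and no two invariants use the same pair of links.

For either side, we define two kinds of \emph{gadget}.

A \emph{selector} has \emph{terminal} variables $a_1,\ldots,a_g$, where $g\in[1,100]$. Put $\delta_j=a_j-a_1$. Its main triangle has the link $(a_1,-a_1)$ on the chosen side, and its other five links consist of ten new variables. For each of these five links $(p,p')$ and each $j\in[2,g]$, the selector has one further triangle. One link of this triangle is $(p+\delta_j,p'-\delta_j)$, on the same side as $(p,p')$. Its other five links have the shape $(y+\delta_j,y)$, each with a new variable $y$. All entries except $a_1$ and $-a_1$ are \emph{internal}.

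A \emph{corrector} has variables $\sigma,r_1,\ldots,r_{10}$ and consists of two triangles. The first has the link $(0,\sigma)$ on the chosen side, and its other links are $(r_k,-r_k)$ for $k\in[1,5]$. The second has $(0,-\sigma)$ on the chosen side, and its other links are $(r_k,-r_k)$ for $k\in[6,10]$. None of its entries is called internal.

Every gadget has fewer than $1500$ quadruples.

\begin{lemma}\label{gadget}
\begin{enumerate}[(a)]
\item The invariants and internal entries of a gadget are pairwise dissimilar linear expressions. In each of them, the coefficients of the nonterminal variables lie in $\{0,\pm1\}$ and are not all zero.
\item For each $j\in[1,g]$, the triangles of a selector can be shifted so that $(a_1,-a_1)$ becomes $(a_j,-a_j)$ and the internal entries on each side are only permuted.
\end{enumerate}
\end{lemma}

\begin{proof}
In a selector, each invariant that does not use the link $(a_1,-a_1)$ contains exactly two nonterminal variables, and different invariants contain different pairs. The remaining expressions contain one nonterminal variable each. Up to sign, those containing a new variable $y$ of a further triangle are $y$ and $y+\delta_j$. Those containing a variable $p$ of the main triangle are $p$, one expression $p\pm\delta_j$ for each $j\ge2$, and at most one invariant $p\pm a_1$. These are pairwise dissimilar. In a corrector, each invariant contains some $r_k$, and different invariants contain different sets of variables. This proves (a).

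For (b), let $j\ge 2$. Shift the main triangle by $\delta_j$, and shift the five triangles belonging to $j$ by $-\delta_j$. Then $(p,p')$ trades places with $(p+\delta_j,p'-\delta_j)$, and each link $(y+\delta_j,y)$ is reversed.
\end{proof}

The last two lemmas are for trees in which almost every vertex is a leaf. Label the edges of a rooted tree with distinct nonzero residues, and let $F$ consist of these labels and $0$. The labeling is \emph{closed} if the sums at the nonroot vertices are distinct elements of $F$. Exactly one element of $F$ is then not among these sums, and we call it the \emph{spare}. The shortest patterns in the next proof appear in~\cite{Meng}.

\begin{lemma}\label{closed}
There is a constant $\gamma_0>0$ such that, for all sufficiently large odd $n$, every rooted tree with at most $\gamma_0n$ vertices has a closed labeling in $\Zn$.
\end{lemma}

\begin{proof}
Start from the root alone, with spare $0$. The tree can be built by repeatedly attaching one pendant path at the root, or at least two pendant paths at a nonroot leaf. We show that the following extensions can be made, for paths of any lengths and with new labels outside the current set $F$.
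\begin{enumerate}[(A)]
\item Given $y\in F$, attach one path so that the sums at its new vertices are all but one of $y$ and the new labels.
\item Given distinct $y_1,y_2\in F$, attach two paths at a vertex $v$ so that the sums at $v$ and at the new vertices are all but one of $y_1$, $y_2$ and the new labels.
\end{enumerate}
This suffices. At the root we use (A) with the spare. At a leaf $v$, both the spare and the old sum at $v$ are available. We attach all but two of the paths by (A), which always leaves two available elements, and then we use (B).

We first treat bounded lengths, with labels that are affine expressions in two variables $t,z$. Suppose that a pendant path ends with the label $c$ and that $y$ is the spare. A \emph{short step} appends the label $y-c$. The old leaf gets the sum $y$, and $c$ becomes the spare. A \emph{long step} appends the ten labels
\[
\frac{z-c}2,\ -\frac{z+c}2,\ z,\ \frac{y-z}2,\ \frac{y+z}2,\ -z,\ \frac{z+c}2,\ \frac{c-z}2,\ -c,\ z+c .
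\]
Starting at the old leaf, the sums are now
\[
\frac{z+c}2,\ -c,\ \frac{z-c}2,\ \frac{y+z}2,\ y,\ \frac{y-z}2,\ \frac{c-z}2,\ c,\ -\frac{z+c}2,\ z,\ z+c,
\]
and $-z$ becomes the spare. A \emph{tail} consists either of $j\in[0,11]$ short steps, or of $j\in[2,7]$ short steps followed by a long step. So a tail can have any length in $[0,17]$.

Start a tail from a label $c=\kappa t+c_0$ with $\kappa\ne0$ and a constant spare $y$. The short steps give labels in which $t$ has the coefficients $-\kappa,2\kappa,-3\kappa,5\kappa,\ldots$. When a long step begins, the last label has a coefficient of larger absolute value than all the earlier ones, including that of the spare. Hence $c$ and the labels of the tail are nonconstant and pairwise different. Moreover, every label of the tail other than $y-c$ either contains $z$ or has a coefficient of $t$ exceeding $|\kappa|$ in absolute value.

For (A), use the label $t$ followed by a tail.

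For (B), let the shorter path have length $\ell\le7$, and let $p$ be the current sum at $v$. Write $\{y_1,y_2\}=\{y,y^*\}$ and $d=y^*-p$. If $\ell\ge2$, choose the names so that $y\ne0$. If $\ell=1$, choose them so that $y\ne d$; if both choices failed, we would have $2(y_1-y_2)=0$. Label the first $\ell$ edges of the two paths with $x_i$ and $x_i'$, where
\[
x_1=d-t,\qquad x_1'=t,\qquad x_i'=-x_i=(-2)^{i-2}(d-2t)\quad\text{for }i\in[2,\ell].
\]
The sum at $v$ is $y^*$. For $i<\ell$ we have $x_i+x_{i+1}=x_i'$ and $x_i'+x_{i+1}'=x_i$, so the spare is $y$. Continue the second path with a tail. Its first label $y-x'_\ell$ differs from $x_\ell$ by the choice of $y$, so all the new labels are different expressions.

In both cases there are at most $31$ new labels, and their coefficients are bounded integers or half-integers. For random $t$ and $z$, the probability that a new label lies in $F$, or that two new labels are equal, is $O(|F|/n)$. This is less than $1$ if $\gamma_0$ is small enough.

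It remains to lengthen the paths. Call two edge-disjoint four-edge segments \emph{mirrored} if their labels are $x,a,b,x'$ and $-x,-a,-b,-x'$, and their six inner vertices have degree two and sums $\pm x,\pm a,\pm b$. With a new variable $z$, replace $a,b$ by
\[
\frac{z-x}2,\ -\frac{z+x}2,\ z,\ \frac{x'-z}2,\ -\frac{x'+z}2,
\]
and replace $-a,-b$ by the negatives of these. The twelve inner sums are now $\pm x$ and the ten new labels. The ten expressions are different, because $\pm x,\pm x'$ are four distinct labels. As before, $z$ can be chosen to give them distinct values outside $F$. Both segments have grown by three edges, and their first four edges are again mirrored.

A long step, together with the preceding label $c$, contains a mirrored pair with $x=c$ and $x'=z$, the second segment being read backwards. So a tail with length in $[12,17]$ can be lengthened by any multiple of $6$. If $\ell\in[5,7]$, then $x_2,\ldots,x_5$ and $x_2',\ldots,x_5'$ are mirrored, so both paths in (B) can be lengthened by the same multiple of $3$. This gives all lengths.
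\end{proof}

The following variant of the zero-sum partition lemma of~\cite{KLR} allows an arbitrary small set of residues to be missing.

\begin{lemma}\label{zerosum}
Let $n$ be odd and $0\in F\subseteq\Zn$. Let $n_1,\ldots,n_k\ge6$ be integers with sum $n-|F|$, where $|F|+3k\le n/5$. Then $\Zn\setminus F$ has a partition $R_1,\ldots,R_k$ with $|R_i|=n_i$ such that each of $R_1,\ldots,R_{k-1}$ has sum $0$.
\end{lemma}

\begin{proof}
Initially the elements of $F$ are \emph{used}. An unused residue is \emph{single} if its negative is used, and \emph{paired} otherwise. For $i=1,\ldots,k-1$, put into $R_i$ as many single residues as possible, up to $n_i-3$. Then add two or three paired residues so that $R_i$ has sum $0$ and $n_i-|R_i|$ is even. The last two of these must be distinct paired residues $x$ and $c-x$ for a prescribed $c$. At most $2|F|+6k\le2n/5$ residues are not paired, so such an $x$ exists.

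Each step creates at most three single residues. By induction, at most
\[
\max\Big\{3,\ |F|-\sum_{i<k}(n_i-6)\Big\}\le n_k
\]
single residues remain at the end. Put them in $R_k$. The unused residues now form pairs $\{x,-x\}$, and each $R_i$ has an even number of vacancies. Fill the vacancies with these pairs.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

We may assume that $\varepsilon\le1$. Let $G$ be connected, satisfy \eqref{lo}, and have a matching of size at least $\varepsilon n$. Extend the matching to a spanning tree $T$, which then has at least $\varepsilon n$ nonleaf vertices. Degrees and leaves always refer to $T$. Let
\[
\alpha=\frac{\varepsilon}{10^6},\qquad\beta=\frac{\alpha^{12}}{10^4},\qquad\eta=\frac{\beta^2\alpha^{23}}{10^7},\qquad m=\lceil\alpha n\rceil,\qquad m'=\lceil\beta n\rceil,
\]
and let $K$ be a constant that is large in terms of $\eta$.

Take the graph of Lemma~\ref{template}, and delete vertices of $Y'$ until $|Y'|=m+12m'$. Regard the vertices of $Y\cup Y'$ as variables. For each side, take $m'$ correctors, and take one selector for each vertex of $J$, with the neighbors of that vertex as its terminals. Different gadgets share no variables other than terminals.

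The edges of $T$ will receive the nonzero residues, which represent $[1,n-1]$. We construct the labeling in seven steps.

\step{Step 1: Label the edges outside $T$.}

These edges receive $[n,q]$. Let $w(v)$ be the total of their labels at $v$. Consider the following expressions in these labels:
\begin{equation}\label{weights}
\begin{array}{ll}
w(v)&\text{for each vertex $v$,}\\
w(u)-w(v)&\text{for each leaf $v$ whose neighbor $u$ has degree two.}
\end{array}
\end{equation}
Each edge occurs in at most four of them. Select one edge from each expression that is not identically zero. Label the other edges outside $T$ first, leaving an interval of at most $2n$ labels for the selected edges. This interval contains each residue at most twice. So when we label the selected edges one at a time, we can avoid the values forbidden by Lemma~\ref{spread} until $O(\sqrt n)$ edges remain. Consequently, each nonzero residue is the value of $O(\sqrt n)$ expressions in \eqref{weights}.

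\step{Step 2: Cut $T$ into cells and install the gadgets.}

Root $T$. Repeatedly mark a deepest vertex whose subtree has more than $1/\eta$ vertices, and remove that subtree. This marks at most $\eta n$ vertices. Also mark the at most $2\eta n$ vertices of degree greater than $1/\eta$, and the vertices of a five-vertex path $P^*$. Such a path exists because $T$ has at least three nonleaf vertices. Mark further vertices until $\lceil6\eta n\rceil$ are marked. For each marked vertex, choose a three-vertex path containing it, and let $W$ be the union of the vertex sets of these paths.

Every component of $T-W$ has at most $1/\eta$ vertices, all of degree at most $1/\eta$. Every component of $T[W]$ has at least three vertices, so
\begin{equation}\label{W}
6\eta n\le|W|\le19\eta n,\qquad e(T[W])\ge4\eta n .
\end{equation}

Take the cherries of Lemma~\ref{cherries}, and discard those with an end in $W$. Also discard those that have their center in $W$ and an end in a component of $T-W$ sending at least two edges to $W$. If $c$ such components send $e$ edges to $W$, then $2c\le e\le|W|+c$, and so $e\le2|W|$. Thus at least $\varepsilon n/12-3|W|\ge\varepsilon n/13$ cherries remain.

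For each remaining cherry with its center in $W$, merge the two components of $T-W$ that contain its ends. No component is merged twice. Call the merged pairs and the other components \emph{cells}. A cherry belongs to the cell that contains its ends.

Group the cells containing cherries, apart from $O(1)$ of them, into \emph{bundles} of $1500$ cells with equal numbers of cherries. Split the cherries of each bundle into \emph{rows}, each with one cherry from every cell of the bundle. There are at least $\varepsilon n/20000$ rows and at most $7\alpha n$ gadgets.

Assign the gadgets to distinct rows so that gadgets in the same bundle have no common terminal. To do this, fill the bundles greedily, one after another. A gadget shares terminals with $O(1)$ others, so every bundle is filled completely until only $O(1)$ gadgets remain. These can be put in separate bundles. Assign the quadruples of each gadget to distinct cherries of its row. From now on, \emph{cherry}, \emph{end} and \emph{center} refer only to cherries that have received a quadruple.

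\step{Step 3: Turn the cells into pieces.}

Label the edges of each cherry with the label entries of its quadruple. Call an edge of $T$ \emph{plain} if it lies neither in a cherry nor in $T[W]$. Each end meets exactly one cherry edge and at least one plain edge, and no edge of $T$ joins two ends. Choose one plain edge at each end. Give every other plain edge its own new variable as a label; we call these variables \emph{fresh}. If an end $u$ has label entry $x$ and sum entry $s$, give its chosen edge the label
\begin{equation}\label{control}
(s-x)-w(u)-(\text{total of the other plain labels at }u).
\end{equation}
This labeling has the following property.
\begin{quote}
$(\ast)$ However the triangles are shifted, the sums at the ends equal the sum entries, and the plain labels and all other sums stay unchanged.
\end{quote}

For each bundle, and for each cell that lies in no bundle, make a list of the following expressions.
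\begin{itemize}
\item Type 3: for each of its leaves $v$ with $w(v)=0$, the label at $v$, which is also the sum at $v$.
\item Type 1: the other labels of its plain edges, and the internal label entries of its selectors.
\item Type 2: the sums at its other vertices that are not ends, and the internal sum entries of its selectors.
\item Type 4: those variables of its correctors that are not similar to an expression of another type.
\end{itemize}
Each list has at most $K$ expressions and at most $K$ variables. The terminals are still regarded as variables in the next claim.

\begin{claim}
In every listed expression, the coefficients of the nonterminal variables lie in $\{0,\pm1\}$ and are not all zero. If two expressions of a list have constant sum or difference, then the constant is nonzero, and it is similar to the value of an expression in \eqref{weights} for a vertex $v$ in the cells of that list.
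\end{claim}

\begin{proof}
Call the plain labels and the invariants $x+x'$ \emph{atoms}. A \emph{tree expression} is a plain label, or the sum at a vertex outside $W$ that is not an end. It equals a constant plus the sum of a nonempty set of atoms. This set contains at most one edge at each end. Two tree expressions have the same set of atoms only if they are the label and the sum at a leaf.

Regard the invariants for a moment as independent symbols. Then \eqref{control} is an invertible change of variables between the atoms on one hand, and the fresh variables and invariants on the other. It writes a tree expression as a constant, plus a signed sum of distinct fresh variables, plus a sum of invariants. The last two parts are not both empty. Since $T$ has no cycle, at most one invariant of each cherry occurs. All these cherries belong to one cell, so at most one invariant of each gadget occurs. The gadgets of a bundle have disjoint sets of variables, and the first assertion follows from Lemma~\ref{gadget}(a).

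Suppose that two tree expressions have constant sum or difference. Then their fresh parts cancel, and so do their contributions from each gadget. By Lemma~\ref{gadget}(a), they cancel as symbols, so the two sets of atoms are equal. Hence the expressions are the label and the sum at a leaf $v$, and they differ by $w(v)$. Both are listed only if $w(v)\ne0$.

By Lemma~\ref{gadget}(a), the only other pair with constant sum or difference consists of a variable of a corrector and a tree expression that equals a single invariant plus a constant. If the invariant is $x+x'$, then the tree expression is the sum at the center $h$, and the constant is $w(h)$. Otherwise its atoms are all the plain edges at an end $u$, so $u$ has degree two. The expression is then the label of the plain edge $uv$, with constant $-w(u)$, or the sum at a leaf $v$ adjacent to $u$, with constant $w(v)-w(u)$. In each case the constant is nonzero, since otherwise the variable would not have been listed.
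\end{proof}

Note that every invariant containing $\sigma$ also contains some $r_k$. Thus $\sigma$ is always listed with type 4, and every other listed expression contains a nonterminal variable different from $\sigma$.

Let $N$ be the number of expressions of type 3, and put
\[
\rho_B=\frac Nn+\eta,\qquad\rho_X=\frac{2|Y'|}n+\eta,\qquad\rho_Z=\frac{2|Y|}n+\eta,\qquad\rho_A=1-\rho_B-\rho_X-\rho_Z.
\]
Call the entries that are not internal \emph{movable}. On each side there are
\[
6m+24m'=2|Y|+2|Y'|
\]
movable entries, and their total is $0$. There are $n-1-e(T[W])-6m-24m'-N$ expressions of type 1 and $n-|W|-6m-24m'-N$ of type 2. By \eqref{W}, both numbers are at most $(\rho_A-\eta)n$. In particular $\rho_A\ge\eta$. Take the partition $A,B,X,Z$ of Lemma~\ref{typical}. Then there are at most $|\Omega_i|$ expressions of each type $i$. Note also that $\rho_X\ge\alpha$.

We now give the terminals pairwise dissimilar values, in $Z$ for those of $Y$ and in $X$ for those of $Y'$. At each step at least $\eta n/2$ values are available. Apply Lemma~\ref{spread} to those sums and differences of two expressions of a list that contain terminals but no other variable, and avoid all forbidden values. By the Claim and Step~1, every list becomes a piece, and each residue is an offset of $O(\sqrt n)$ pieces. The pairs $\{a,-a\}$, where $a$ is the value of a terminal, are the \emph{terminal pairs}.

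\step{Step 4: Label the cells.}

Fix a side and nonzero residues $a,b,c,d$. Let $\Gamma,\Gamma'$ be correctors for that side in different pieces $P,Q$, with variables $\sigma,r_k$ and $\sigma',r_k'$. Consider the $23$ forms
\begin{equation}\label{forms}
\begin{gathered}
\sigma-a,\qquad \sigma+c,\qquad \sigma-a-b-d,\\
r_k+a,\ \ r_k'+b\ \ (k\in[1,5]),\qquad r_k+c,\ \ r_k'+d\ \ (k\in[6,10]).
\end{gathered}
\end{equation}
Given nonclashing placements of $P$ and $Q$, call the ordered pair $(\Gamma,\Gamma')$ \emph{suitable for $(a,b,c,d)$} if $\sigma+\sigma'=a+b$, all the forms \eqref{forms} have values in $X$, and dissimilar ones have dissimilar values.

For a fixed value of $\sigma$, the equation $\sigma+\sigma'=a+b$ holds with probability $O(1/n)$ under $\mathbf v_Q$, and likewise with the roles reversed. Hence the number of suitable pairs between two placements is a test. There are at most $2n^4$ such tests.

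To bound the mean, suppose that none of $a,b,c,d$ is an offset of $P$ or $Q$. This leaves $(1-o(1))m'^2$ ordered pairs $(\Gamma,\Gamma')$. Substitute $\sigma'=a+b-\sigma$. By the note after the Claim, no form of $P$ becomes similar to a form of $Q$, except possibly $\sigma$ and $\sigma'$. These two are equal for at most two values of $\sigma$. By the same note, the first three forms of \eqref{forms} are dissimilar from all forms of types 1, 2 and 3. The same is true of the other twenty: for example, $r_k$ is similar to a listed form, and $a$ is neither $0$ nor an offset.

By Lemma~\ref{typical}(a), random assignments of $P$ and $Q$ are therefore nonclashing placements that make $(\Gamma,\Gamma')$ suitable with probability at least $(\pi_P\pi_Q\alpha^{23}-o(1))/n$, where $\pi_P,\pi_Q$ are as in the proof of Lemma~\ref{packing}. So every test has mean at least $(\beta^2\alpha^{23}-o(1))n$.

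Apply Lemma~\ref{packing}. Among the placed pieces, for each side and all nonzero $a,b,c,d$,
\begin{equation}\label{many}
\text{more than $10^6\eta n$ pairs of correctors are suitable for $(a,b,c,d)$.}
\end{equation}
Treat the remaining $o(n)$ pieces one at a time by Lemma~\ref{typical}(b), giving their forms new, pairwise dissimilar values in $X$. In every corrector, the eleven variables now have nonzero and pairwise dissimilar values, since they are similar to different listed forms.

\step{Step 5: Label $T[W]$.}

By $(\ast)$, the contribution of the edges outside $T[W]$ to the sum at each vertex of $W$ is known. In each component of $T[W]$ choose a central path. Take $P^*$ in the component that contains it, and a three-vertex path in every other component. All choices below are made by Lemma~\ref{typical}(b), with at most eight forms. The set $U$ consists of the at most $40\eta n$ values in $X$ given to labels and sums so far in Steps 4 and 5. The letters $c,c',p,p_i$ denote constants.

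First work inwards towards the central paths. If a vertex off these paths has just one unlabeled edge, give that edge a label $t$ such that $t$ and the resulting sum $t+p$ lie in $X\setminus U$.

For a central path with three vertices, choose an element of $X\setminus U$ as the sum at its middle vertex. The two labels are then $t$ and $c-t$, and the other two sums are $t+p_1$ and $p_2-t$. Choose $t$ so that these lie in $X\setminus U$ and the two values on each side are distinct.

Finally, give the edges of $P^*$ the labels $t',t,c-t,c'-t'$ in order. Choose $c$ so that the middle vertex has sum $0$. Choose $c'$ so that the total of all labels of $T$ is $n(n-1)/2$; this total does not depend on the shifts. The other four sums are
\[
t'+p_1,\qquad t'+t+p_2,\qquad p_3-t-t',\qquad p_4-t'.
\]
Choose $t,t'$ so that these sums and the four labels lie in $X\setminus U$ and are distinct on each side. By \eqref{lo}, the total of all the sums in $G$ is also $n(n-1)/2$.

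\step{Step 6: Shift the correctors.}

Apart from the movable entries, all labels of $T$ are now distinct and nonzero, and all sums are distinct, one of them being $0$. On each side, call a nonzero residue \emph{free} if it is not among these values. Each side has $6m+24m'$ free residues. Their total is $0$, because both totals in Step~5 equal $\sum_{z\in\Zn}z$ and the movable entries have total $0$.

On a given side, call a terminal pair \emph{intact} if both of its elements are free, and call a free residue \emph{stray} if it lies in no intact pair. At most $20\eta n$ elements of $X$ fail to be free, and all elements of $Z$ are free. So each side has at most $40\eta n$ strays. They are even in number, and their total is $0$.

We remove the strays in rounds. In each round we shift one or two correctors, after which their entries are final and the values of these entries are no longer free. Let $U$ now be the set of elements of $X$ that do not lie in a terminal pair that is intact on both sides. Initially $|U|\le82\eta n$. Each round will lower the number of strays by at least two and add at most $46$ elements to $U$. So there are at most $40\eta n$ rounds, and $|U|\le2000\eta n$ throughout.

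We claim that, at any time, one of the pairs in \eqref{many} consists of correctors not yet shifted and has all the values \eqref{forms} outside $U$. In the placed pieces, each residue is the value of at most four listed forms. Hence a given residue is the value of a variable in at most eight of their correctors. These correctors have distinct values of $\sigma$, so either member of a suitable pair determines the other. The number of pairs to be avoided is thus at most
\[
23\cdot8\cdot|U|+2\cdot80\eta n<10^6\eta n,
\]
which proves the claim. Consider a side that still has strays.

\medskip
\noindent{\bf Case 1: two strays $a$ and $-a$ are opposite.} Take such a pair $(\Gamma,\Gamma')$ for $(a,a,-a,-a)$. Shift the two triangles of $\Gamma$ by $a$ and $-a$, and leave $\Gamma'$ alone. The links $(0,\sigma)$ and $(0,-\sigma)$ become $(a,\sigma-a)$ and $(-a,a-\sigma)$. So $\Gamma$ takes the two strays and eleven distinct intact pairs.

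\medskip
\noindent{\bf Case 2: no two strays are opposite.} Then there are at least four strays $a,b,c,d$. Take such a pair $(\Gamma,\Gamma')$ for $(a,b,c,d)$. Shift the triangles of $\Gamma$ by $a$ and $c$, and those of $\Gamma'$ by $b$ and $d$. Since $\sigma'=a+b-\sigma$, the four links containing $\sigma$ or $\sigma'$ become
\[
(a,\ \sigma-a),\qquad(c,\ -\sigma-c),\qquad(b,\ a-\sigma),\qquad(d,\ \sigma-a-b-d).
\]
The other twenty links take distinct intact pairs. As $a+c\ne0$ and $b+d\ne0$, the form $\sigma-a$ is dissimilar from $\sigma+c$ and from $\sigma-a-b-d$, and the entries $\pm(\sigma-a)$ take another intact pair. If $a+b+c+d=0$, then $-\sigma-c$ and $\sigma-a-b-d$ take one more. Otherwise they take one element from each of two further intact pairs. So four strays disappear and at most two appear.

\medskip
In both cases the other side gains no stray. A corrector takes twelve residues with total $0$ on each side, so the strays remain even in number with total $0$. The rounds therefore continue until no stray is left.

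Now take the remaining correctors one at a time, and shift the two triangles by $t$ and $-t$. The entries fall into twelve opposite pairs, each on one side, represented by
\[
t,\qquad\sigma-t,\qquad r_k+t\ \ (k\in[1,5]),\qquad r_k-t\ \ (k\in[6,10]).
\]
By the last sentence of Step~4, these forms in $t$ are pairwise dissimilar. Throughout, we have $|U|\le2000\eta n+48m'\le50\beta n\le\alpha^{12}n/24$. By Lemma~\ref{typical}(b), we can choose $t$ so that the corrector takes twelve distinct intact pairs.

\step{Step 7: Shift the selectors.}

Each side now has $6m$ free residues, and they form $3m$ terminal pairs. No element of $Z$ has been taken, so these are the pairs of $Y\cup Y''$ for some $m$-subset $Y''$ of $Y'$. Take a perfect matching between $J$ and $Y\cup Y''$. By Lemma~\ref{gadget}(b), each selector for that side can be shifted to take the pair matched to it, while its internal entries on each side are only permuted. Do this for both sides.

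By $(\ast)$, every nonzero residue is now the label of exactly one edge of $T$, and every residue is the sum at exactly one vertex. Together with Step~1, this is an edge-graceful labeling of $G$. \qed

\section{Proof of Theorem~\ref{th2}}

Let $\gamma=\min\{\gamma_0/6,1/45\}$, where $\gamma_0$ is given by Lemma~\ref{closed}. Let $T$ be a tree of sufficiently large odd order $n$, and let $k$ be the number of its nonleaf vertices.

\step{Case 1: $k\ge\gamma n$.}

Root $T$. At least $k/2$ of the nonleaf vertices have depths of the same parity. Joining each of them to one of its children gives a matching of size at least $\gamma n/2$. Since $T$ satisfies \eqref{lo}, Theorem~\ref{th1} applies.

\step{Case 2: $k<\gamma n$.}

Let $v_1,\ldots,v_g$ be the vertices adjacent to at least six leaves, and let $n_i$ be the number of leaves adjacent to $v_i$. Delete all these leaves to obtain a tree $T_0$. It has at most $6k<n$ vertices, so $1\le g\le k$.

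Root $T_0$ at $v_g$, and take a closed labeling of $T_0$ from Lemma~\ref{closed}. Let $F$ consist of its labels and $0$. Then $|F|=|V(T_0)|=n-\sum_in_i$ and $|F|+3g\le9k\le n/5$. Take the partition $R_1,\ldots,R_g$ of $\Zn\setminus F$ given by Lemma~\ref{zerosum}, and label the deleted edges at $v_i$ with the elements of $R_i$. Every nonzero residue is now used as a label exactly once.

The sums at the deleted leaves are exactly the elements of $\Zn\setminus F$. Since $R_i$ has sum $0$ for $i<g$, the sums at the nonroot vertices of $T_0$ have not changed. They are all the elements of $F$ except the spare. Finally, $n$ is odd, so the total of all the sums and the total of $\Zn$ are both $0$. Hence the sum at $v_g$ is the spare, and the labeling is edge-graceful. \qed

\end{document}
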